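\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathcal D}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\CT}{CT}

\title{A short proof of the Aomoto--Forrester constant term identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
K\'arolyi, Nagy, Petrov and Volkov established a $q$-analogue of Forrester's
constant term conjecture, in a form that contains Aomoto's identity. We give a
short proof of their theorem. Up to a simple factor the constant term is a
rational function of $q^b$, where $b$ is one of the parameters, and two
counting arguments locate its poles and its zeros, with multiplicities. The
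only tools are the $q$-binomial theorem and the non-vanishing form of the
Combinatorial Nullstellensatz.
\end{abstract}

\section{Introduction}

The study of constant term identities began in 1962 with Dyson's work
\cite{Dyson} on random unitary matrices. Write $\CT[\mathcal L]$ for the
constant term of a Laurent polynomial $\mathcal L$ in $\bx=(x_1,\dots,x_n)$.
The equal parameter case of Dyson's identity is the case $a=b=0$ of Morris's
formula \cite{Morris}
\[
\CT\Bigg[\prod_{j=1}^n(1-x_j)^a(1-1/x_j)^b
\prod_{i\ne j}\Big(1-\frac{x_i}{x_j}\Big)^k\Bigg]
=\prod_{j=0}^{n-1}\frac{(a+b+kj)!\,(kj+k)!}{(a+kj)!\,(b+kj)!\,k!},
\]
which is Selberg's integral \cite{Selberg} in another guise; see the survey
\cite{FW}. Its $q$-analogue is due to Habsieger \cite{Habsieger} and Kadell
\cite{Kadell}. Aomoto \cite{Aomoto} showed that a product formula survives
when $a$ is raised to $a+1$ for $m$ of the variables. Forrester
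\cite{Forrester}, motivated by the Calogero--Sutherland model, conjectured that
the same happens when $k$ is raised to $k+1$ within a group of $n-n_0$
variables, and Baker and Forrester \cite{BF} proposed a $q$-version.

These conjectures were settled by K\'arolyi, Nagy, Petrov and Volkov
\cite{KNPV}, whose main result, Theorem \ref{main} below, allows both
modifications at once. Building on \cite{KP,KN}, they extend a coefficient
formula to multisets by Hermite interpolation, design a grid on which a single
summand survives, and evaluate that summand. A second proof, with
generalizations, was given by Xin and Zhou \cite{XZ}; see also
\cite{Zhou,HJZ}. These papers follow Gessel and Xin \cite{GX,GLXZ} in treating
the constant term as a polynomial in $q^a$ or $q^b$. They find its roots for
large $k$, using iterated Laurent series and splitting formulas in the style of
Cai \cite{Cai}, and reach the other values of $k$ by a rationality argument.

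The proof given here returns to the plan of Selberg \cite{Selberg}: expand the
product over pairs into monomials, bound their ordered exponents, and compare
degrees. For Forrester's product we obtain the bound from the pigeonhole
principle. In place of the symmetry that Selberg uses to finish, we observe
that at each expected zero the one-variable weight degenerates to a finite sum
of point masses. This yields the zero together with its multiplicity. As a
result there is no interpolation formula, no summand to evaluate and no
rationality argument in $k$, and all nonnegative $a,b,k$ are treated together.

We use Alon's Nullstellensatz \cite{Alon} only in the following basic form.

\begin{lemma}\label{alon}
Let $F(\bx)$ be a homogeneous polynomial over a field, let
$S\subseteq\{1,\dots,n\}$, and let $C_i$ $(i\in S)$ be finite subsets of the
field. Suppose that every substitution $x_i=c_i\in C_i$ $(i\in S)$ turns $F$
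into the zero polynomial. Then each monomial of $F$ is divisible by
$x_i^{|C_i|}$ for some $i\in S$.
\end{lemma}

\begin{proof}
Reduce $F$ modulo the polynomials $\prod_{c\in C_i}(x_i-c)$, $i\in S$. The
remainder has the same vanishing property and has degree less than $|C_i|$ in
$x_i$ for $i\in S$, so it is zero. Each step of the reduction replaces a
multiple of some $x_i^{|C_i|}$ by terms of smaller total degree, so any other
monomial of $F$ would survive.
\end{proof}

In the next section we state the theorem and prove two lemmas that contain all
the combinatorics. Section 3 derives the theorem from them, and ends with an
example showing that its hypothesis on $m$ cannot be dropped.

\section{On the two-component product}

Let $q$ be an indeterminate. For $r\ge0$ put
$(t)_r=(1-t)(1-tq)\cdots(1-tq^{r-1})$ and $(t)_{-r}=1/(tq^{-r})_r$, so that
$(t)_{r+s}=(t)_r(tq^r)_s$ for all integers $r,s$. Fix integers $n\ge1$,
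$k\ge0$ and $0\le m,n_0\le n$. With $\chi$ denoting the truth value of a
statement, define for $1\le j\le n$
\[
\gamma_j=k+\chi(j>n_0),\qquad \eps_j=\chi(j>n-m),\qquad
e_j=\gamma_1+\dots+\gamma_{j-1},\qquad f_j=e_j+\eps_j .
\]
All four sequences are nondecreasing, and
$e_j=(j-1)(k+1)-\min\{j-1,n_0\}$. The Laurent polynomial
\[
\D(\bx)=\prod_{1\le i<j\le n}
\Big(\frac{x_i}{x_j}\Big)_{\gamma_i}\Big(\frac{qx_j}{x_i}\Big)_{\gamma_i}
=\sum_\alpha d_\alpha\, x_1^{\alpha_1}\cdots x_n^{\alpha_n}
\]
is homogeneous of degree zero. Throughout the proof we assume that
$n\le m+n_0$ or $m=0$.

\begin{theorem}\label{main}
If $n\le m+n_0$ or $m=0$, then for all nonnegative integers $a,b$,
\[
\CT\Bigg[\prod_{j=1}^n(1/x_j)_b\,(qx_j)_{a+\eps_j}\,\D(\bx)\Bigg]
=\prod_{j=1}^n\frac{(q)_{a+b+f_j}(q)_{e_j+k}}{(q)_{a+f_j}(q)_{b+e_j}(q)_k}
\times\prod_{j=1}^{n-n_0}\frac{1-q^{(k+1)j}}{1-q^{k+1}}.
\]
\end{theorem}

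\noindent
The case $n\le m+n_0$ is \cite[Theorem 6.2]{KNPV}, with the homogenizing
variable $x_0$ set to $1$ and the index of the first product shifted by one.
The case $m=0$ is the Baker--Forrester conjecture.

\medskip
The following is read off from the definition of $\D$.

\begin{claim}\label{vanish}
If $i<l$, then $\D$ vanishes upon setting $x_i=q^dx_l$ for any integer $d$ with
$-\gamma_i<d\le\gamma_i$. \qed
\end{claim}

\noindent
We draw two consequences. The first will control the poles, the second the
zeros.

\begin{lemma}\label{exponents}
Suppose that $d_\alpha\ne0$, and let $\pi$ be a permutation with
$\alpha_{\pi(1)}\ge\dots\ge\alpha_{\pi(n)}$. Then $\alpha_{\pi(j)}\ge-e_j$ for
every $j$.
\end{lemma}

\begin{lemma}\label{packing}
Let $S\subseteq\{1,\dots,n\}$ have $j\ge1$ elements, let $z\ne0$, and let $s_i$
$(i\in S)$ be nonnegative integers. If $\D$ does not vanish identically under
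the substitution $x_i=zq^{s_i}$ $(i\in S)$, then $s_i+\eps_i\ge f_j$ for some
$i\in S$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{exponents}]
Put $p=n-j$ and $S=\{\pi(j),\dots,\pi(n)\}$, so that $|S|=p+1$. The least
exponent of $x_i$ in $\D$ is $-(n-1)k$ if $i\le n_0$, and $-e_n$ if $i>n_0$.
Since $e_j+pk\ge(n-1)k$ and $e_j+p(k+1)\ge e_n$, the product
\[
F(\bx)=\D(\bx)\prod_{i=1}^n x_i^{e_j+p\gamma_i}
\]
is a homogeneous polynomial. For $i\in S$ consider the set
\[
C_i=\{vq^{-u}\mid v=1,\dots,p,\ \ u=0,\dots,\gamma_i-1\}\subset\Q(q)
\]
of size $p\gamma_i$. Among any $p+1$ elements $c_i\in C_i$ $(i\in S)$, two have
the same $v$, say $c_i$ and $c_l$ with $i<l$. Then $c_i=q^dc_l$ with
$-\gamma_i<d\le\gamma_l-1\le\gamma_i$, and $F$ vanishes by Claim \ref{vanish}.
Lemma \ref{alon} now gives an $i\in S$ with
$\alpha_i+e_j+p\gamma_i\ge p\gamma_i$. Hence
$\alpha_{\pi(j)}\ge\alpha_i\ge-e_j$.
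\end{proof}

\begin{proof}[Proof of Lemma \ref{packing}]
List the elements of $S$ as $i_1,\dots,i_j$ in increasing order of $s_i$,
breaking ties by increasing index. Let $i,l$ be consecutive entries, with gap
$g=s_l-s_i$. If $i<l$, then $g\ge\gamma_i$ by Claim \ref{vanish}. If $i>l$,
then $g>0$, and the claim gives $g\ge\gamma_l+1\ge k+1$. So every gap is at
least $k$, and a gap can equal $k$ only if $i<l$ and $i\le n_0$. The number $h$
of gaps equal to $k$ is therefore at most $\min\{j-1,n_0\}$, and
\[
s_{i_j}\ge(j-1)(k+1)-h\ge e_j .
\]
This proves the lemma unless $\eps_{i_j}=0$ and $\eps_j=1$, that is,
$i_j\le n-m<j$. In that case the list is not increasing, so $h<j-1$. Moreover
$m>0$, so $i_j\le n-m\le n_0$; as no gap starts at $i_j$, we get $h<n_0$.
Thus $s_{i_j}\ge e_j+1=f_j$.
\end{proof}

\noindent
{\em Remark.} The use of Claim \ref{vanish} to space out exponents of $q$ comes
from \cite{KN}. The box argument and the gap count above are modelled on the
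combinatorics in \cite[Section 7.2]{KNPV}, where they serve to single out one
grid point. Vanishing results for coefficients of $\D$, with a role similar to
that of Lemma \ref{exponents}, are obtained from splitting formulas in
\cite{XZ,Zhou}.

\section{Proof of the identity}

\subsection{The choice of the functionals}

Let $A,B$ be new indeterminates, standing for $q^a$ and $q^b$, and let
$K=\Q(q,A)$. For $1\le i\le n$ define a $K$-linear map
$\lambda_i\colon K[x,x^{-1}]\to K(B)$ by
\begin{equation}\label{lambda}
\lambda_i(x^r)
=(-1)^rq^{\binom r2}\frac{(qAB)_{\eps_i}}{(qA)_{r+\eps_i}(qB)_{-r}}
=B^r\,\frac{(qAB)_{\eps_i}(1/B)_r}{(qA)_{r+\eps_i}}
\qquad(r\in\mathbb Z).
\end{equation}
Applying $\lambda_i$ in the variable $x_i$ for every $i$ turns $\D$ into
\[
R(B)=\sum_\alpha d_\alpha\prod_{i=1}^n\lambda_i(x^{\alpha_i})\in K(B).
\]
The $q$-binomial theorem
$(t)_N=\sum_s(-t)^sq^{\binom s2}(q)_N/\big((q)_s(q)_{N-s}\big)$, applied to
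$(1/x)_b(qx)_a=(-x)^{-b}q^{\binom b2}(q^{1-b}x)_{a+b}$, gives
\[
\CT\big[x^r(1/x)_b(qx)_a\big]
=(-1)^rq^{\binom r2}\frac{(q)_{a+b}}{(q)_{a+r}(q)_{b-r}},
\]
where $1/(q)_s=0$ for $s<0$. Replacing $a$ by $a+\eps_i$ and comparing with
(\ref{lambda}), we obtain
\begin{equation}\label{link}
\CT\Bigg[\prod_{j=1}^n(1/x_j)_b\,(qx_j)_{a+\eps_j}\,\D(\bx)\Bigg]
=\bigg(\frac{(q)_{a+b}}{(q)_a(q)_b}\bigg)^{n}\,R(B)\Big|_{A=q^a,\ B=q^b}.
\end{equation}

\subsection{The poles and the zeros}

The next two lemmas determine $P(B)=R(B)\prod_{j=1}^n(qB)_{e_j}$ up to a factor
from $K$.

\begin{lemma}\label{poles}
$P$ is a polynomial in $B$ of degree at most $f_1+\dots+f_n$.
\end{lemma}

\begin{lemma}\label{zeros}
$P$ is divisible by $\prod_{j=1}^n(qAB)_{f_j}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{poles}]
Let $d_\alpha\ne0$ and take $\pi$ as in Lemma \ref{exponents}. Up to a factor
from $K$, the contribution of $\alpha$ to $P$ is
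\[
(1-qAB)^m\prod_{j=1}^n\frac{(qB)_{e_j}}{(qB)_{-\alpha_{\pi(j)}}}
=(1-qAB)^m\prod_{j=1}^n
\big(q^{1-\alpha_{\pi(j)}}B\big)_{e_j+\alpha_{\pi(j)}} .
\]
All the subscripts on the right are nonnegative, and $\sum\alpha_i=0$. So this
is a polynomial of degree $m+\sum e_j=\sum f_j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{zeros}]
The roots of $\prod(qAB)_{f_j}$ are of the form $z=q^{-N-1}/A$ with an integer
$N\ge0$. The multiplicity of $z$ is $n-p$, where $p$ is the number of $j$ with
$f_j\le N$. It suffices to show that $R$ vanishes to order at least $n-p$ at
$z$.

Since $A$ is an indeterminate, no $\lambda_i(x^r)$ has a pole at $B=z$. We may
thus write $\lambda_i=\mu_i+(B-z)\nu_i$, where $\mu_i$ is the specialization of
$\lambda_i$ at $B=z$ and the values of $\nu_i$ have no pole at $z$. By
(\ref{lambda}),
\[
\mu_i(x^r)=z^r\,\frac{(q^{-N})_{\eps_i}(q^{N+1}A)_r}{(qA)_{r+\eps_i}}
=z^r\,\frac{(q^{-N})_{\eps_i}}{(qA)_N}\,
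\big(q^{r+\eps_i+1}A\big)_{N-\eps_i}.
\]
This is zero if $N<\eps_i$. Otherwise it is $z^r$ times a fixed polynomial of
degree $N-\eps_i$ in $q^r$. In both cases $\mu_i$ is a $K$-linear combination
of the evaluations at the points $x=zq^s$ with $0\le s\le N-\eps_i$.

Now expand
\[
R(B)=\sum_{S\subseteq\{1,\dots,n\}}(B-z)^{n-|S|}
\sum_\alpha d_\alpha\prod_{i\in S}\mu_i(x^{\alpha_i})
\prod_{i\notin S}\nu_i(x^{\alpha_i}).
\]
Applying the $\mu_i$ with $i\in S$ to $\D$ produces a linear combination of
specializations $x_i=zq^{s_i}$ $(i\in S)$ in which $s_i\ge0$ and
$s_i+\eps_i\le N$. If $|S|>p$, then $f_{|S|}>N$, and all of these vanish by
Lemma \ref{packing}. So only sets with $|S|\le p$ contribute, and the order of
$R$ at $z$ is at least $n-p$.
\end{proof}

\subsection{The normalization}

By the two lemmas, $R(B)=c\prod_j(qAB)_{f_j}/(qB)_{e_j}$ for some $c\in K$. At
$B=1$ we have $\lambda_i(1)=1$ and $\lambda_i(x^r)=0$ for $r>0$. Every
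nonconstant monomial of $\D$ has a positive exponent, so $R(1)=\CT[\D]$. This
determines $c$, and (\ref{link}) becomes
\begin{equation}\label{ratio}
\CT\Bigg[\prod_{j=1}^n(1/x_j)_b\,(qx_j)_{a+\eps_j}\,\D(\bx)\Bigg]
=\CT[\D]\,\prod_{j=1}^n
\frac{(q)_{a+b+f_j}(q)_{e_j}}{(q)_{a+f_j}(q)_{b+e_j}}.
\end{equation}
Theorem \ref{main} is thereby reduced to its case $a=b=m=0$, namely
\begin{equation}\label{norm}
\CT[\D]=\prod_{j=1}^n\frac{(q)_{e_j+k}}{(q)_{e_j}(q)_k}
\times\prod_{j=1}^{n-n_0}\frac{1-q^{(k+1)j}}{1-q^{k+1}}.
\end{equation}
This follows from (\ref{ratio}) by the standard device of singling out one
variable. We use induction on $n$, for all $k$ and $n_0$ at once. For $n=1$
both sides equal $1$, so let $n\ge2$. If $n_0=0$, then $e_j+k+1=(k+1)j$, and
neither side changes when $(k,n_0)$ is replaced by $(k+1,n)$. We may therefore
assume $n_0\ge1$. Then
\[
\D(\bx)=\prod_{j=2}^n(x_1/x_j)_k(qx_j/x_1)_k\times\D'(x_2,\dots,x_n),
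\]
where $\D'$ is the product with parameters $n-1,n_0-1,k$. For $\D'$ the numbers
$e_2-k,\dots,e_n-k$ take the place of the $e_j$. By homogeneity we may set
$x_1=1$, and (\ref{ratio}) for $\D'$ with $a=b=k$, $m=0$ gives
\[
\CT[\D]=\CT[\D']\,\prod_{j=2}^n\frac{(q)_{e_j+k}(q)_{e_j-k}}{(q)_{e_j}^2}.
\]
By the induction hypothesis,
\[
\CT[\D']=\prod_{j=2}^n\frac{(q)_{e_j}}{(q)_{e_j-k}(q)_k}
\times\prod_{j=1}^{n-n_0}\frac{1-q^{(k+1)j}}{1-q^{k+1}}.
\]
Since $e_1=0$, these two formulas give (\ref{norm}), and Theorem \ref{main} is
proved. \qed

\bigskip
\noindent
{\em Remark.} The hypothesis on $m$ was used only at the end of the proof of
Lemma \ref{packing}. Conjecture 6.4 in the December 2013 version of \cite{KNPV}
suggests that it is superfluous, but this is not so. Take $n=3$,
$n_0=m=k=b=1$, $a=0$ and let $q\to1$. Then
\[
\D=\Big(2-\frac{x_1}{x_2}-\frac{x_2}{x_1}\Big)
\Big(2-\frac{x_1}{x_3}-\frac{x_3}{x_1}\Big)
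\Big(2-\frac{x_2}{x_3}-\frac{x_3}{x_2}\Big)^2 .
\]
The left-hand side of the identity is
$\CT[(2+x_3/x_1+x_3/x_2)\D]=32-4-9=19$, whereas the right-hand side is $20$.

\end{document}
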